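\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\e{\mathrm{e}}
\def\dif{\mathord{\mathrm{d}}}
\def\mE{\mathbb{E}}
\def\mN{\mathbb{N}}
\def\mP{\mathbb{P}}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\sF{\mathscr{F}}
\def\1{\mathbf{1}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{An elementary proof of the discretized Krylov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short and self-contained proof of Zhang's Krylov estimate for
discretized It\^o processes. The classical Krylov estimate, on which the original proof rests,
is not used, and neither is any result on partial differential equations. An explicit backward
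recursion produces convex test functions, and the estimate follows by telescoping.
The endpoint exponents $p=d+1$ and $p=d$ are included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discretized Krylov's estimate}
Let $W$ be a standard $\mR^d$-valued Brownian motion with respect to a filtration
$(\sF_t)_{t\geq0}$ on a probability space $(\Omega,\sF,\mP)$. Consider an It\^o process
$\dif X_t=b_t\dif t+\sigma_t\dif W_t$ whose coefficients are adapted and bounded, with
$\det(\sigma_t\sigma_t^*)$ bounded away from zero. Krylov's estimates
\cite[Chapter 2]{Kr80} state that
\begin{align}\label{Kry}
\mE\int_0^1 f(t,X_t)\dif t\leq C\|f\|_{L^{d+1}([0,1]\times\mR^d)},\qquad
\mE\int_0^1 f(X_t)\dif t\leq C\|f\|_{L^{d}(\mR^d)}.
\end{align}

To treat Euler's scheme with discontinuous coefficients, one needs such bounds for a process
observed only at the grid times. Given $N\in\mN$, put $h:=1/N$ and
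\begin{align}\label{Ito}
\xi_k:=\xi_{k-1}+hb_{k-1}+\sigma_{k-1}\big(W_{kh}-W_{(k-1)h}\big),\qquad k=1,\dots,N.
\end{align}
Here $\xi_0$ is $\sF_0$-measurable, while the vector $b_j\in\mR^d$ and the matrix
$\sigma_j\in\mR^d\otimes\mR^d$ are $\sF_{jh}$-measurable. Our purpose is to give a simple proof
of the following result. For $p>d+1$ and $p>d$, respectively, it is due to
Zhang \cite[Theorem 1.1]{Zh}.

\begin{theorem}\label{Th}
Let $\kappa_0,\kappa_1>0$, and assume that almost surely, for all $j$,
$$
|b_j|\leq\kappa_0,\qquad\|\sigma_j\|\leq\kappa_0,\qquad\det(\sigma_j\sigma_j^*)\geq\kappa_1.
$$
There is a constant $C=C(d,\kappa_0,\kappa_1)$ such that, for every $N\in\mN$,
$p\in[d+1,\infty)$ and $f_1,\dots,f_N\in L^p(\mR^d)$,
\begin{align}\label{Par}
\frac1N\sum_{k=1}^N\mE f_k(\xi_k)\leq C\left(\frac1N\sum_{k=1}^N\|f_k\|_p^p\right)^{1/p},
\end{align}
and, for every $N\in\mN$, $p\in[d,\infty)$ and $f\in L^p(\mR^d)$,
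\begin{align}\label{Ell}
\frac1N\sum_{k=1}^N\mE f(\xi_k)\leq C\|f\|_p.
\end{align}
\end{theorem}

For Euler's scheme with a H\"older continuous diffusion coefficient, a bound of this kind follows
from the density estimate of Gy\"ongy and Krylov \cite[Theorem 4.2]{Gy-Kr}. Zhang removed the
continuity assumption and applied the result to mean-field SDEs. His proof, the only one known to
us, interpolates \eqref{Ito} by an It\^o process, applies \eqref{Kry} to its translates, and
returns to the grid times by a mixed-norm bound for the heat kernel. The main difficulty thus stays
inside \eqref{Kry}, whose standard proofs go through the Monge--Amp\`ere equation or the
Aleksandrov--Krylov maximum principle. Indeed, Zhang points out in \cite[Remark 2.1]{Zh} that the
first estimate in \eqref{Kry} can be recovered from \eqref{Par}, and he asks for a purely
probabilistic proof of the theorem.

The proof below does not use \eqref{Kry}, It\^o's formula, the area formula, or second derivatives
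of any kind. It needs only Jensen's inequality, supporting planes of convex functions, and the
Gaussian density of a single step. The endpoint exponents come as a by-product.

\subsection{The method and earlier work}
We divide $\mR^d$ into cubes of side $\sqrt h$ and first consider functions $g_k\geq0$ that are
constant on each cube. We look for convex Lipschitz functions $u_0\leq\dots\leq u_N$ such that the
mean of $u_k$ over each cube exceeds the value of $u_{k-1}$ at its center by at least $hg_k$.
Up to the drift, $u_k(\xi_k)$ is then a submartingale which gains a multiple of $hg_k(\xi_{k-1})$
at step $k$. To pass from $u_k$ to $u_{k-1}$, we lower each plane below $u_k$ by the least amount
that works. A cube $Q$ affects only a set of slopes of volume at most $8^d\int_Qg_k^d$, and it
lowers the corresponding planes by at most $hg_k$. This accounts for both exponents $d$ and $d+1$.

The underlying ideas are classical. Measuring a set of slopes of supporting planes is
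Aleksandrov's method \cite{Al}. Sequences of convex functions were used for the parabolic
estimate by Krylov \cite{Kr76}, and Tso \cite{Ts} proved that estimate by following both the slopes
and the heights of the planes. Lattice versions are due to Lawler \cite{La} and to Kuo and
Trudinger \cite{Ku-Tr90,Ku-Tr93}. The closest work to ours is the elliptic $\varepsilon$-ABP
estimate of Arroyo, Blanc and Parviainen \cite{Ar-Bl-Pa} for walks with bounded symmetric increments.
Adapting an argument of Caffarelli and Silvestre \cite{Ca-Si}, they control the slopes of a
concave envelope on cubes whose size is that of one step, and our bound \eqref{Vol} is of the same
type. What we add is the recursion \eqref{Rec}. It produces the test functions directly on the
whole space, with no equation to solve and no exit times, and it serves for \eqref{Par} and
\eqref{Ell} at once.

We also mention the recent heat-flow approach to Krylov-type estimates in continuous time; see
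\cite{Ha-Zh} and the exposition \cite{LMMNSZ} of a proof found by the AI system Astra. It avoids
convex geometry, but the exponent it gives grows with the ellipticity ratio, so it does not reach
the range of $p$ in Theorem \ref{Th}.

\subsection{Plan and Notations}
Section 2 contains one deterministic lemma, followed by the proof of Theorem \ref{Th}.
Our notation is as follows.
\begin{itemize}
\item $\|\sigma\|$ is the Hilbert--Schmidt norm of a matrix, $\|f\|_p$ is the norm in
$L^p(\mR^d)$, and $|S|$ is the Lebesgue measure of a set $S$.
\item For $z\in\Gamma:=\sqrt h\,\mZ^d$, we set $Q_z:=z+\sqrt h\,[-\frac12,\frac12)^d$, and
$[u]_z:=h^{-d/2}\int_{Q_z}u$ is the mean of $u$ over $Q_z$. A \emph{step function} is a
nonnegative function which is constant on each $Q_z$.
\item The constants $C$ and $\theta$ depend only on $d,\kappa_0,\kappa_1$.
\end{itemize}

\section{Proof of Theorem \ref{Th}}

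We begin by constructing the test functions.

\begin{lemma}\label{Le}
Let $g_1,\dots,g_N$ be step functions with bounded support. Assume that either
$$
\text{\rm(a)}\ \ h\sum_{k=1}^N\|g_k\|_{d+1}^{d+1}\leq1,\qquad\text{or}\qquad
\text{\rm(b)}\ \ g_1=\dots=g_N\ \text{ and }\ \|g_1\|_d\leq1.
$$
Then there are convex functions $u_0\leq u_1\leq\dots\leq u_N$ on $\mR^d$, with Lipschitz constant
at most $L:=5\sqrt d$, such that $u_N(0)=0$, $u_0(0)\geq-1$ and
\begin{align}\label{Gain}
[u_k]_z\geq u_{k-1}(z)+hg_k(z),\qquad z\in\Gamma,\ k=1,\dots,N.
\end{align}
\end{lemma}

\begin{proof}
Let $V:=[-5,5]^d$, and choose a finite nonempty set $K\subset\Gamma$ such that all $g_k$ vanish on
$\Gamma\setminus K$. Starting from $c_N:=0$, we define functions $u_k$ on $\mR^d$ and continuous
functions $m_k,c_k$ on $V$ by the backward recursion
\begin{align}\label{Rec}
\begin{split}
u_k(x)&:=\max_{v\in V}\{v\cdot x-c_k(v)\},\\
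m_k(v)&:=\max_{z\in K}\{v\cdot z-[u_k]_z+hg_k(z)\},\qquad c_{k-1}:=c_k\vee m_k,
\end{split}
\end{align}
which ends with $u_0$. The $u_k$ are convex, $L$-Lipschitz and nondecreasing in $k$, and
$u_N(0)=0$. For $z\in K$, \eqref{Gain} follows from $c_{k-1}\geq m_k$. For $z\notin K$, it follows
from Jensen's inequality $[u_k]_z\geq u_k(z)$. Since $u_0(0)=-\min_Vc_0$, it remains to show that
$\min_Vc_0\leq1$.

Put $D_{k,v}(x):=u_k(x)-v\cdot x+c_k(v)$. Then $D_{k,v}\geq0$ and
\begin{align}\label{Drop}
m_k(v)-c_k(v)=\max_{z\in K}\big\{hg_k(z)-[D_{k,v}]_z\big\}.
\end{align}
Consider the compact sets
$$
S_{k,z}:=\big\{v\in V:\ [D_{k,v}]_z\leq hg_k(z)\big\}.
$$
If $v,w\in S_{k,z}$, the function $D_{k,v}-D_{k,w}$ is affine with gradient $w-v$. Comparing its
values at pairs of points of $Q_z$ that are mirror images in the plane $\{x_i=z_i\}$, we get for
$i=1,\dots,d$,
$$
\tfrac{\sqrt h}{4}\,|v_i-w_i|\leq\big[\,|D_{k,v}-D_{k,w}|\,\big]_z
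\leq[D_{k,v}]_z+[D_{k,w}]_z\leq2hg_k(z).
$$
Hence $S_{k,z}$ lies in a cube of side $8\sqrt h\,g_k(z)$, and so
\begin{align}\label{Vol}
|S_{k,z}|\leq8^d\int_{Q_z}g_k^d.
\end{align}

In case (a), \eqref{Drop} gives
$c_{k-1}-c_k=(m_k-c_k)^+\leq\sum_{z\in K}hg_k(z)\1_{S_{k,z}}$.
Summing over $k$ and using \eqref{Vol}, we obtain
$$
\int_Vc_0\leq8^dh\sum_{k=1}^N\|g_k\|_{d+1}^{d+1}\leq8^d<|V|,
$$
so that $\min_Vc_0<1$.

In case (b), $u_1\leq\dots\leq u_N$ implies $m_1\geq\dots\geq m_N$, and therefore $c_0=m_1^+$.
If $c_0(v)>0$, then $m_1(v)=c_0(v)\geq c_1(v)$, and \eqref{Drop} shows that $v\in S_{1,z}$ for some
$z\in K$. By \eqref{Vol},
$$
|\{c_0>0\}|\leq8^d\|g_1\|_d^d\leq8^d<|V|,
$$
so that $\min_Vc_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th}]
We may take the functions nonnegative. It is enough to prove \eqref{Par} for $p=d+1$ and
\eqref{Ell} for $p=d$: for larger $p$, apply these cases to $f_k^{p/(d+1)}$ and $f^{p/d}$ and use
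Jensen's inequality. By conditioning on the $\sF_0$-measurable events $\{\xi_0\in n+[0,1)^d\}$,
$n\in\mZ^d$, and translating by $-n$, we may also assume $|\xi_0|\leq\sqrt d$. The martingale
increments in \eqref{Ito} are orthogonal, so $\mE|\xi_N|\leq\sqrt d+2\kappa_0$.

\smallskip
(i) Fix $k$, and let $z\in\Gamma$ be such that $\xi_{k-1}\in Q_z$. Given $\sF_{(k-1)h}$, the vector
$(\xi_k-z)/\sqrt h$ is Gaussian. Its mean has length at most $\sqrt d/2+\kappa_0$, and its covariance
$\sigma_{k-1}\sigma_{k-1}^*$ has eigenvalues in $[\kappa_1\kappa_0^{2-2d},\kappa_0^2]$. Thus, for some
$\theta>0$, the conditional density $\rho$ of $\xi_k$ satisfies
\begin{align}\label{Den}
\theta\,\1_{Q_z}(y)\leq h^{d/2}\rho(y)\leq\theta^{-1}\e^{-|y-z|/\sqrt h},\qquad y\in\mR^d.
\end{align}

(ii) We claim that for step functions $g_1,\dots,g_N$ satisfying (a) or (b),
\begin{align}\label{Step}
h\sum_{k=1}^N\mE g_k(\xi_{k-1})\leq C.
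\end{align}
By monotone convergence we may assume that they have bounded support. Let $u_k$ be given by
Lemma \ref{Le}. Fix $k$ and $\omega$, keep $z$ and $\rho$ as in (i), and let $\ell\leq u_{k-1}$ be an
affine function that equals $u_{k-1}$ at $\xi_{k-1}$. Then $|\nabla\ell|\leq L$ and $u_k-\ell\geq0$.
Moreover, $[u_k-\ell]_z=[u_k]_z-\ell(z)\geq hg_k(z)$ by \eqref{Gain}. The lower bound in \eqref{Den}
now yields
\begin{align*}
\mE\big(u_k(\xi_k)\,\big|\,\sF_{(k-1)h}\big)
&=\ell(\xi_{k-1}+hb_{k-1})+\int_{\mR^d}(u_k-\ell)\rho\\
&\geq u_{k-1}(\xi_{k-1})-L\kappa_0h+\theta hg_k(\xi_{k-1}).
\end{align*}
The resulting inequality does not involve $\ell$, so no measurable selection is needed.
Taking expectations and summing over $k$, we arrive at
$$
\theta h\sum_{k=1}^N\mE g_k(\xi_{k-1})
\leq L\kappa_0+\mE u_N(\xi_N)-\mE u_0(\xi_0)
\leq L\big(\kappa_0+\mE|\xi_N|+\mE|\xi_0|\big)+1,
$$
which proves \eqref{Step}.

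\smallskip
(iii) Given $f_1,\dots,f_N$ (all equal to $f$ in the case of \eqref{Ell}), define step functions by
$$
g_k(z):=h^{-d/2}\int_{\mR^d}f_k(y)\e^{-|y-z|/\sqrt h}\dif y,\qquad z\in\Gamma.
$$
The upper bound in \eqref{Den} gives $\mE f_k(\xi_k)\leq\theta^{-1}\mE g_k(\xi_{k-1})$.
For $p\in\{d,d+1\}$, Jensen's inequality gives
$$
\|g_k\|_p^p=\sum_{z\in\Gamma}h^{d/2}g_k(z)^p
\leq C\int_{\mR^d}f_k(y)^p\sum_{z\in\Gamma}\e^{-|y-z|/\sqrt h}\dif y\leq C\|f_k\|_p^p.
$$
By homogeneity, \eqref{Par} follows from \eqref{Step} in case (a), and \eqref{Ell} follows from
\eqref{Step} in case (b).
\end{proof}

\begin{remark}\rm
Gaussianity plays no role beyond \eqref{Den}. The same proof applies to any adapted sequence whose
conditional densities satisfy \eqref{Den} and whose increments have conditional mean of length at
most $\kappa_0h$, with $C$ depending on $d,\kappa_0,\theta$. Indeed, the upper bound in \eqref{Den}
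makes the conditional variances of order $h$, and this suffices to bound $\mE|\xi_N-\xi_0|$.
\end{remark}

\end{document}
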